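# The dimension and the size of the Dressian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Joswig showed that the split complex of the hypersimplex $\Delta(k,n)$ is a subcomplex of the Dressian $\mathrm{Dr}(k,n)$, the space of tropical linear spaces. We prove that it has asymptotically the full dimension of the Dressian whenever rank and corank tend to infinity. Vertex splits already suffice for this, and they do not suffice in any fixed rank. We also count regular matroid subdivisions. We determine the logarithm of their number asymptotically in every fixed rank $k\ge3$, and up to a constant factor for $(\log n)^{11}\le k\le n/2$. In particular, there are $2^{\Theta(2^n/n^{3/2})}$ types of tropical linear spaces on $n$ elements.

## 1. Introduction

Throughout, $n\ge5$ and $2\le k\le n/2$; larger ranks are covered by duality. Let $V=\binom{[n]}k$ and $N=\binom nk$. We call the elements of $V$ *vertices*, and write $Sab$ for $S\cup\{a,b\}$. Logarithms without a base are natural.

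Let $S$ be a $(k-2)$-set and let $a,b,c,d\notin S$ be distinct. The *octahedron* $(S;abcd)$ consists of the six vertices $Sab,\dots,Scd$. A vector $\nu\in\mathbb R^V$ has three *sums* on it:
$$\nu(Sab)+\nu(Scd),\qquad \nu(Sac)+\nu(Sbd),\qquad \nu(Sad)+\nu(Sbc).$$
The *Dressian* $\mathrm{Dr}(k,n)$, called the tropical pre-Grassmannian in [HJ], is the set of all $\nu$ for which the least sum is attained at least twice on every octahedron.

The *type* of an octahedron records which sum, if any, is strictly larger than the other two. The type of $\nu$ is the list of the types of all octahedra. The vectors of a given type form a relatively open cone. These cones correspond bijectively to the regular matroid subdivisions of $\Delta(k,n)$ [Sp, OPS]. We write $\#\mathrm{Dr}(k,n)$ for their number, and $\dim\mathrm{Dr}(k,n)$ for their largest dimension modulo the $n$-dimensional lineality space.

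Two vertices are adjacent in the *Johnson graph* if they share $k-1$ elements. Let $\alpha(k,n)$ be the largest size of a stable set of this graph, that is, of a constant weight code of distance 4. Let $\mathrm{sp}(k,n)$ be the number of stable sets, that is, of sparse paving matroids. It is classical [GS] that
$$\frac Nn\le\alpha(k,n)\le\frac N{n-k+1}.$$

Herrmann and Joswig [HJ] proved that each system of pairwise compatible splits of $\Delta(k,n)$ spans a simplicial cone of the Dressian. Let $\sigma(k,n)$ be the largest size of such a system. Stable sets correspond to compatible systems of vertex splits, so
$$\alpha(k,n)\le\sigma(k,n)\le\dim\mathrm{Dr}(k,n),\qquad 2^{N/n}\le \mathrm{sp}(k,n)\le\#\mathrm{Dr}(k,n).$$
We ask how much of the Dressian this construction accounts for.

### Previous results

Herrmann, Jensen, Joswig and Sturmfels [HJJS] showed that $\dim\mathrm{Dr}(3,n)=\Theta(n^2)$. Joswig and Schröter [JS] obtained the order $\Theta(n^{k-1})$ for fixed $k$. The best upper bounds known to us are due to Pendavingh [P]: for $k\geq3$,
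$$\dim\mathrm{Dr}(k,n)\le\frac{3N}{n-k+3},\qquad \log\#\mathrm{Dr}(k,n)=O\Big(\frac Nn\log^2n\Big).$$
He conjectured that "the valuations obtained from sparse paving matroids have maximal dimension and dominate the count".

### New results

**Theorem 1 (dimension).**

(a) Uniformly in $k$ and $n$,
$$\alpha(k,n)\le\sigma(k,n)\le\dim\mathrm{Dr}(k,n)\le\big(1+O(k^{-1/11})\big)\,\alpha(k,n).$$
In particular, $\dim\mathrm{Dr}(k,n)\sim\frac1n\binom nk$ if $k\to\infty$ and $k=o(n)$.

(b) For all $k\ge3$ we have $\dim\mathrm{Dr}(k,n)\le\big(\frac32+O(\frac1n)\big)\frac N{n-k+1}$.

(c) For fixed $k\ge3$ we have $\liminf_{n\to\infty}\sigma(k,n)/\alpha(k,n)>1$. In rank three,
$$(0.1909-o(1))\,n^2\le\dim\mathrm{Dr}(3,n)\le \tfrac14n^2+n.$$

Since also $\dim \mathrm{Dr}(2,n)=n-3$, the dimension part of Pendavingh's conjecture holds asymptotically if and only if $k\to\infty$.

**Theorem 2 (number of cones).**

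(a) For fixed $k\ge3$,
$$\log\#\mathrm{Dr}(k,n)\sim\frac{n^{k-1}\log n}{k!}\sim\log\mathrm{sp}(k,n).$$

(b) Uniformly in $k$ and $n$,
$$\log\#\mathrm{Dr}(k,n)\le\log\mathrm{sp}(k,n)+O\Big(\big(1+k^{-1/11}\log n\big)\frac Nn\Big).$$
If $k\ge(\log n)^{11}$, then $\log\#\mathrm{Dr}(k,n)=\Theta(N/n)$.

(c) If $k/\log^2n\to\infty$ and $k/n\to0$, then $\#\mathrm{Dr}(k,n)\ge\mathrm{sp}(k,n)^{1.01}$ for large $n$.

Part (c) disproves the counting part of the conjecture, even on the logarithmic scale. It also shows that the term $O(N/n)$ in (b) cannot be replaced by $o(N/n)$.

Summing (b) over all ranks gives $2^{\Theta(2^n/n^{3/2})}$ types on $n$ elements. The exponent has the same order as for the number of matroids [Kn, BPP].

We do not determine the leading constant of the dimension in fixed rank. Nor do we determine the order of $\log\#\mathrm{Dr}(k,n)$ for all growing $k$ below $(\log n)^{11}$.

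### Method

The main tool is Theorem 5. It says that every point of the Dressian agrees, outside a very sparse set of vertices, with a vector from one of few low-dimensional subspaces.

Describing a matroid by a stable set and a little further information is an idea from [BPP, PP1]. Covering the Dressian by subspaces is an idea from [P]. Section 6 uses the random-order entropy method, as in [LL]. The construction in Section 7 is related to the series-free lifts of [JS].

## 2. Preliminaries

Put $m=n-k$ and $A=N/(m+1)$, so that $N/n\le\alpha(k,n)\le A\le 2N/n$.

### The Johnson graph

The vertices containing a given $(k-1)$-set form a clique, and so do the vertices inside a given $(k+1)$-set.

Let $U\subseteq V$ span $e(U)$ edges, and let $u_I$ count the members of $U$ containing the $(k-1)$-set $I$. There are $kA$ sets $I$, and we have $\sum u_I=k|U|$ and $\sum u_I(u_I-1)=2e(U)$. By Cauchy–Schwarz,
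$$2e(U)\ge k|U|\big(|U|/A-1\big).\tag{1}$$

Let $B,B'$ be adjacent, and put $I=B\cap B'$ and $X=B\cup B'$. The octahedra containing both are indexed by the $(k-1)(m-1)$ pairs $(a,z)$ with $a\in I$ and $z\notin X$. The other four vertices of such an octahedron are
$$X-a,\qquad I+z,\qquad B+z-a,\qquad B'+z-a.\tag{2}$$
The vertices $B$ and $B'$ occur in different sums.

### Trees

The *link* of a $(k-2)$-set $S$ is the set of vertices containing $S$. We use the following standard facts about rank two [SS, SeSt].

For $\nu\in\mathrm{Dr}(k,n)$, the function $ab\mapsto\nu(Sab)$ defines a tree $T_S$ with leaf set $[n]\setminus S$. The sum $\nu(Sab)+\nu(Scd)$ is strictly largest if and only if the paths from $a$ to $b$ and from $c$ to $d$ are vertex-disjoint. There are at most $(3j)^j$ such trees with $j$ leaves. The functions with a given tree span a space of dimension at most $2j-3$.

A tree is determined by the types of the quadruples containing one fixed leaf. In particular:

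**Five-leaf rule.** The type of a quadruple $abcd$ is determined by the types of the four quadruples in $\{a,b,c,d,z\}$ that contain $z$.

The same facts apply to the function $ab\mapsto\nu(Y\setminus\{a,b\})$ for a $(k+2)$-set $Y$. Its quadruples correspond to the octahedra inside $Y$.

### Tight vertices

Fix $\nu\in\mathrm{Dr}(k,n)$. A vertex $B$ is *tight* in an octahedron $O$ if the sum containing $B$ is minimal. Of two adjacent vertices of $O$, at least one is tight.

Let $B^*$ be the vertex opposite to $B$ in $O$. For $\varphi\in\mathbb R^V$ put
$$\beta_O(B;\varphi)=\min\{\text{the two sums of $\varphi$ on $O$ not containing $B$}\}-\varphi(B^*).$$
Then $\beta_O(B;\nu)\le\nu(B)$, with equality exactly when $B$ is tight in $O$.

A set $Q\subseteq V$ *resolves* $B$ if $B\in Q$, or if $B$ is tight in an octahedron whose other five vertices lie in $Q$. This depends only on the type of $\nu$. Define
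$$\Gamma_Q\varphi(B)=\max\Big(\{\varphi(B)\}\cup\{\beta_O(B;\varphi):B\in O,\ O\setminus\{B\}\subseteq Q\}\Big).$$
If $\varphi\le\nu$ with equality on $Q$, then
$$\varphi\le\Gamma_Q\varphi\le\nu,\quad\text{and}\quad\Gamma_Q\varphi(B)=\nu(B)\text{ whenever $Q$ resolves $B$.}\tag{3}$$

**Lemma 3.** Fix a $(k-2)$-set $S$ and $2\le q\le m$. Choose uniformly at random a pair $\{b,c\}$ and a $q$-set $Z$, disjoint from each other and from $S$. With probability at least $1-1/(q+1)$, the vertex $Sbc$ is tight in $(S;bczz')$ for some $z,z'\in Z$.

*Proof.* Condition on $Y=Z\cup\{b,c\}$. Call a pair $bc\subset Y$ bad if $Sbc$ is tight in no octahedron $(S;bczz')$ with $z,z'\in Y$.

Two bad pairs cannot share an element. Otherwise they would give two adjacent non-tight vertices of one octahedron. So at most $(q+2)/2$ of the $\binom{q+2}2$ pairs are bad. ∎

### Thin sets

Let $D\ge\max(1,N/n^2)$. Call a subset of $\mathbb R^V$ *$D$-thin* if it is covered by $n^{O(D)}$ linear subspaces of dimension $O(D)$. Implied constants are absolute, except in Section 6, where they depend on $k$. We apply the following operations only a bounded number of times.

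**Lemma 4.**

1. A family of $Nn^{O(1)}$ linear forms has $n^{O(D)}$ sign patterns on a subspace of dimension $O(D)$.
2. A $D$-thin set stays $D$-thin if we allow arbitrary changes in any $O(D)$ coordinates.
3. It also stays $D$-thin if we apply the maps $\Gamma_Q$, with $Q$ ranging over a list of $n^{O(D)}$ sets.
4. There are $n^{O(D)}$ sets $Q$ that are unions of $O(D/m)$ links. The restrictions of the points of $\mathrm{Dr}(k,n)$ to such sets, extended by zero, form a $D$-thin set.

*Proof.* For $H\ge r$, the standard bound for hyperplane arrangements says that $H$ forms on a space of dimension at most $r$ have at most $\sum_{i\le r}2^i\binom Hi\le(2eH/r)^r$ sign patterns. Since $N/D\le n^2$, this gives part 1. Similarly, $V$ has $n^{O(D)}$ subsets of size $O(D)$, which gives part 2.

Each coordinate of $\Gamma_Q$ is built from $n^{O(1)}$ linear forms by maxima and minima. So $\Gamma_Q$ becomes linear once the signs of $Nn^{O(1)}$ forms are fixed. Thus part 1 gives part 3.

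For part 4, there are at most $N$ links, so there are $n^{O(D)}$ ways to choose $O(D/m)$ of them. Each chosen link has $n^{O(m)}$ possible trees. Given its tree, it contributes dimension $O(m)$. ∎

## 3. The approximation theorem

Let $k_0$ be a sufficiently large absolute constant.

**Theorem 5.** Let $k\ge k_0$ and $D=k^{-1/11}A$. There is a $D$-thin set $\Phi$ with the following property. For every nonnegative $\nu\in\mathrm{Dr}(k,n)$ there is a $\varphi\in\Phi$ with $\varphi\le\nu$ such that the set $E=\{B:\varphi(B)<\nu(B)\}$ satisfies
$$e(U)\le k|U|/40\qquad\text{for all }U\subseteq E.\tag{4}$$

Nonnegativity is harmless, since adding a constant to $\nu$ preserves its type.

*Proof.* Put $\omega=k^{1/11}$. We may assume $\omega\ge2$.

**Step 1. For each type, some union $Q$ of $O(D/m)$ links resolves all but $2\omega A$ vertices.**

Start with $Q=\emptyset$. Suppose that the proportion $\delta$ of unresolved vertices exceeds $\omega/m$. Each $(k-3)$-set lies in $M=\binom{m+3}3$ vertices. By averaging, some $(k-3)$-set $R$ lies in at least $\delta M$ unresolved vertices.

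Let $q=\lceil2/\delta\rceil$, so that $2\le q\le\min(m,3/\delta)$. Choose a random $q$-set $Z\subseteq[n]\setminus R$, and consider the links of the sets $Rz$ with $z\in Z$.

A vertex $Rabc$ lies in one of these links if $\{a,b,c\}$ meets $Z$. Otherwise, the links contain the other five vertices of every octahedron $(Ra;bczz')$ with $z,z'\in Z$. By Lemma 3, they fail to resolve a random vertex $Rabc$ with probability at most $1/(q+1)\le\delta/2$.

Hence, for some $Z$, adding these links to $Q$ resolves at least $\delta M/2$ new vertices. Repeat until $\delta\le\omega/m$.

There are at most $4N/M$ steps that start with $\delta\in(\delta_0,2\delta_0]$, and each uses at most $3/\delta_0$ links. Summing over $\delta_0=2^j\omega/m$ for $j\ge0$ gives at most
$$\frac{24Nm}{M\omega}=O(D/m)$$
links. Fix one such $Q$ for each type. Its set $E_1$ of unresolved vertices has size at most $\omega N/m\le2\omega A$.

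**Step 2. A sparse random set resolves almost all the remaining non-peaks.**

Let $h=\lfloor k/200\rfloor$. Call $B$ a *peak* if there do not exist $h$ octahedra in which $B$ is tight and which pairwise meet only in $B$.

For $P\subseteq V$, let $F_P$ consist of $E_1\cap P$ together with the non-peaks in $E_1$ that $P$ does not resolve. Put each vertex into $P$ independently with probability $p=k^{-2/11}$. A non-peak is then unresolved by $P$ with probability at most
$$(1-p^5)^h\le\exp(-k^{1/11}/400)\le p.$$
Thus $\mathbb E|F_P|\le 2p|E_1|\le4D$, and $|F_P|\le8D$ with probability at least $1/2$.

Consequently, for any collection of types, a single $P$ satisfies $|F_P|\le 8D$ for at least half of them. There are at most $4^{Nn^4}$ types. So there is a fixed list of at most $2Nn^4+1\le n^{O(D)}$ sets that contains a suitable $P$ for every type.

Now construct $\varphi$ from $\nu$ as follows.

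1. Restrict $\nu$ to $Q$ and extend by zero.
2. Apply $\Gamma_Q$.
3. Reset the coordinates in $F_P$ to those of $\nu$. The result agrees with $\nu$ on $P$.
4. Apply $\Gamma_P$.

By Lemma 4, the resulting vectors form a $D$-thin set. By (3), we have $\varphi\le\nu$, and every vertex of $E$ is a peak.

**Step 3. Peaks are sparse.**

For a peak $B$, take a maximal family of octahedra in which $B$ is tight and which pairwise meet only in $B$. Let $H(B)$ be the set of their vertices other than $B$. Then $|H(B)|<5h$, and $H(B)$ meets every octahedron in which $B$ is tight.

Let $B,B'$ be adjacent peaks. Choose $k-1$ pairs $(a,z)$ in (2) with distinct first entries and distinct second entries. This gives $k-1$ octahedra that pairwise meet only in $\{B,B'\}$. In each of them $B$ or $B'$ is tight, so each meets $H(B)\cup H(B')$.

Since $10h<k-1$, it follows that $B'\in H(B)$ or $B\in H(B')$. Hence a set $U$ of peaks spans at most $5h|U|\le k|U|/40$ edges. ∎

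Call an octahedron through an edge $BB'$ *clean* if none of its four vertices (2) lies in $E$.

**Lemma 6.** Let $k\ge k_0$, and let $E$ satisfy (4). Then:

- $|E|\le1.05A$.
- Every clique contains at most $g=k/20+1$ vertices of $E$.
- For every edge of the Johnson graph, more than two thirds of the octahedra through it are clean.

*Proof.* The first claim follows from (1) and (4), and the second from (4).

For the third, we have $X-a\in E$ for at most $g$ values of $a$, and $I+z\in E$ for at most $g$ values of $z$. For each $z$, each of $B+z-a$ and $B'+z-a$ lies in $E$ for at most $g$ values of $a$. So the proportion of octahedra that are not clean is at most $4g/(k-1)<1/3$. ∎

## 4. The dimension

### Proof of Theorem 1(a) for $k\ge k_0$

Let $L$ be the linear span of a cone of the Dressian. The nonnegative points of the cone contain a nonempty open subset of $L$. By Theorem 5, they are covered by finitely many subspaces $W+\mathbb R^E$, where $\dim W=O(D)$ and $E$ satisfies (4). Hence $L$ lies in one of these subspaces.

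It follows that $L'=L\cap\mathbb R^E$ has codimension $O(D)$ in $L$.

Let $B,B'\in E$ be adjacent, and take a clean octahedron through them. Two of its three sums agree on all of $L$. So one of the equations
$$x(B)=x(B'),\qquad x(B)=0,\qquad x(B')=0$$
holds on all of $L'$.

Therefore any set of coordinates that are linearly independent on $L'$ is stable. Thus $\dim L'\le\alpha(k,n)$, and
$$\dim L\le\alpha(k,n)+O(D)=\big(1+O(k^{-1/11})\big)\alpha(k,n).\qquad∎$$

For $3\le k<k_0$, part (a) follows from part (b). For $k=2$ it follows from the description by trees.

### Proof of Theorem 1(b)

Consider a rooted binary tree with $p$ leaves, and let $p_v$ be the number of leaves below the internal node $v$. We claim that
$$\sum_v\frac1{p_v+1}\le\frac p4-\frac1{2p+2}.\tag{5}$$
This holds for $p=1$. It follows by induction for $p=p_1+p_2\ge2$, because
$$\frac1{2p_1+2}+\frac1{2p_2+2}\ge\frac2{p+2}\ge\frac3{2p+2}.$$

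Let $L$ be the span of a cone of $\mathrm{Dr}(3,n)$. Order $[n]$ with the element $n$ first and the rest in uniformly random order. Let $L_i\subseteq L$ consist of the vectors that vanish on all triples meeting the first $i$ elements. Then $\dim L/L_1\le2n$ and $L_n=0$.

Let $a$ be the $i$-th element, where $i\ge2$. Refine $T_a$ to a binary tree and root it at the leaf $n$. Whenever the paths $cd$ and $bn$ are disjoint in this tree, every $x\in L$ satisfies
$$x(abc)+x(adn)=x(abd)+x(acn).$$
For $x\in L_{i-1}$ this reads $x(abc)=x(abd)$. So $x(abc)$ depends only on the lowest common ancestor $v$ of $b$ and $c$. It vanishes if some leaf below $v$ precedes $a$.

Hence $\dim L_{i-1}/L_i$ is at most the number of internal nodes all of whose leaves follow $a$. For fixed $a$, a node $v$ has this property with probability $1/(p_v+1)$. Taking expectations and using (5), we obtain
$$\dim L\le n^2/4+2n.$$
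Subtracting the lineality gives $\dim\mathrm{Dr}(3,n)\le n^2/4+n$.

For general $k$ we average over contractions, as in [P]. Choose $\dim L$ coordinates that are linearly independent on $L$. By the rank-three bound, at most $(m+3)^2/4+2(m+3)$ of them contain any given $(k-3)$-set. Therefore
$$\frac{\dim L}N\le\frac{(m+3)^2/4+2(m+3)}{\binom{m+3}3}=\frac{3/2+O(1/n)}{m+1}.\qquad∎$$

### Proof of Theorem 1(c)

Each set $F$ with $k\le|F|\le n-2$ defines a split $\sum_{i\in F}x_i=k-1$. By [HJ, Proposition 5.4], two such splits are compatible if the sets are nested or share at most $k-2$ elements. Families with this property are the $(k-1)$-laminar families of Dukes [D], and we use his nesting construction.

By [Ke], there is a Steiner system $S(k-1,k,v)$ for some $v>k$. By [R], there are $(1-o(1))\binom n{k-1}/\binom v{k-1}$ subsets of $[n]$ of size $v$ that pairwise share at most $k-2$ elements. Take these $v$-sets, together with the blocks of a copy of the Steiner system inside each. This gives
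$$\sigma(k,n)\ge\Big(1+k\Big/\binom v{k-1}-o(1)\Big)A,$$
while $\alpha(k,n)\le A$.

For $k=3$, Dukes [D, Theorem 1.2] constructs 2-laminar families with $(1.3818-o(1))\binom n2$ members. Discarding the sets of size at most 2 or at least $n-1$ leaves at least $(0.1909-o(1))n^2$ members. ∎

## 5. Counting in large rank

Let $k\ge k_0$. For each type choose a nonnegative representative $\nu$. Take $\varphi$ and $E$ from Theorem 5, and put $\eta=\nu-\varphi$. Thus $\eta\ge0$ has support $E$.

We encode the type by a sequence of data, each drawn from a list determined by the preceding data. All ties are broken by fixed orders.

The *profile* of a vector records the signs of all forms $\ell$ and $\ell-\ell'$. Here $\ell$ is a difference of two sums of an octahedron $O$, and $\ell'$ is a difference of two sums of an octahedron sharing a vertex with $O$. By Lemma 4, a subspace of dimension $O(D)$ carries $n^{O(D)}$ profiles.

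We use the following observation twice.

**Replaying a search.** Consider a digraph on $E$. Suppose the out-neighbours of each vertex form an initial segment of a known list of vertices. Then a breadth-first search from known roots is determined by the number of new vertices found at each step, because these are the first undiscovered entries of the current list. Written in unary, these numbers take at most $2|E|$ bits. The set $E$ need not be known in advance.

### Stage 1: the approximation

Record a subspace $W\ni\varphi$ from the cover of $\Phi$, and record the profile of $\varphi$. There are $n^{O(D)}$ possibilities.

For an octahedron through an edge $BB'$, write $u,u',w$ for the sums of $\varphi$ containing $B$, containing $B'$, and containing neither. If the octahedron is clean, the sums of $\nu$ are
$$u+\eta(B),\qquad u'+\eta(B'),\qquad w.\tag{6}$$

### Stage 2: the set $E$

For $B\in E$ and a neighbour $B'$, draw an arc $B\to B'$ if
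$$u'<\min\{u+\eta(B),\,w\}\tag{7}$$
holds for at least a third of the octahedra through $BB'$. These arcs have three properties.

*Every arc ends in $E$.* By Lemma 6, (7) holds for some clean octahedron. If $\eta(B')=0$, then (6) has a unique minimum, which is impossible.

*Adjacent vertices of $E$ are joined by at least one arc.* More than two thirds of the octahedra through $BB'$ are clean. So one of the two vertices, say $B'$, is tight in a set of clean octahedra making up more than a third of the total. For these we have $u'<u'+\eta(B')\le\min\{u+\eta(B),w\}$.

*The out-neighbours of $B$ form an initial segment of a known list.* Let $\kappa(B,B')$ be the least $\kappa$ such that at least a third of the octahedra through $BB'$ satisfy $u'<w$ and $u'-u\le\kappa$. Put $\kappa(B,B')=\infty$ if there is none. Then $B\to B'$ if and only if $\kappa(B,B')<\eta(B)$. The profile of $\varphi$ determines the order of the numbers $\kappa(B,\cdot)$.

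Let $T$ contain one vertex from each strongly connected component that has no incoming arcs. By the second property, $T$ is stable. The set of vertices reachable from $T$ is exactly $E$.

Record $T$ and the search from $T$. This determines $E$, and there are at most $\mathrm{sp}(k,n)\,2^{O(A)}$ possibilities.

### Stage 3: rigid components

The clean octahedra are now known. Call an edge $BB'$ inside $E$ *rigid* if $u+\eta(B)<w$ for some clean octahedron through it. For such an octahedron, (6) forces
$$u+\eta(B)=u'+\eta(B')<w.\tag{8}$$
In particular, rigidity is symmetric in $B$ and $B'$.

Order the neighbours of $B$ in $E$ by decreasing value of $\max(w-u)$, where the maximum is over the clean octahedra through the edge. This order is known, and the rigid neighbours form an initial segment.

Record a breadth-first spanning forest of the graph of rigid edges, starting each tree at the first undiscovered vertex of $E$. This takes $O(A)$ bits. For each forest edge, a known maximizing octahedron satisfies (8). So $\eta(B')-\eta(B)$ is a known linear form in $\varphi$.

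For $B\in E$, let $t(B)$ be the value of $\eta$ at the root of the tree containing $B$. Put $t=0$ outside $E$. Then
$$\psi:=\nu-t=\varphi+(\eta-t)$$
is the image of $\varphi$ under a known linear map. It therefore lies in a known subspace of dimension $O(D)$. Record its profile, for which there are $n^{O(D)}$ possibilities.

### Stage 4: simple octahedra

Call an octahedron *simple* if it meets $E$ in at most one vertex, or in exactly two adjacent vertices. If it misses $E$, the profile of $\psi$ gives its type. Otherwise, let $u,u',w$ now denote its sums for $\psi$. There are three cases.

1. **Only $B$ lies in $E$.** The sums of $\nu$ are $u+t(B)$, $u'$ and $w$. If $u'\ne w$, the larger of these two is the strictly largest sum. If $u'=w$, then $t(B)\ge w-u$, and the type depends only on whether equality holds.

2. **$B,B'\in E$ lie in different trees.** The edge is not rigid, so $t(B)\ge w-u$ and $t(B')\ge w-u'$. The type depends only on which of these are equalities.

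3. **$B,B'\in E$ lie in the same tree.** Then $t(B)=t(B')$. If $u\ne u'$, the larger of them belongs to the strictly largest sum of $\nu$. If $u=u'$, then $t(B)\le w-u$, and the type depends only on whether equality holds.

For each $B\in E$ we thus have a known list of lower bounds for $t(B)$ and a known list of upper bounds. The profile of $\psi$ gives the order within each list, including ties.

Record two bits for each $B\in E$: whether the largest lower bound is attained, and whether the smallest upper bound is attained. This determines the types of all simple octahedra.

### The remaining octahedra

No further data are needed. Consider any octahedron $(S;abcd)$. Since $4g<m-2$, there is a $z\notin Sabcd$ such that none of $Saz,Sbz,Scz,Sdz$ lies in $E$. By the five-leaf rule, it suffices to find the type of $(S;abcz)$ and of its three analogues.

Put $Y=Sabcz$. The vertices of $(S;abcz)$ that lie in $E$ are among
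$$Y\setminus\{a,z\},\qquad Y\setminus\{b,z\},\qquad Y\setminus\{c,z\}.$$
Since $4g<k-2$, there is a $y\in S$ such that $Y\setminus\{x,y\}\notin E$ for all $x\in\{a,b,c,z\}$.

Apply the five-leaf rule inside $Y$, with $y$ as the fifth leaf. Each of the four resulting octahedra contains at most two of the three displayed vertices, which are pairwise adjacent. It contains no other vertex of $E$. So all four are simple, and their types are known.

The data therefore determine the type of $\nu$, and
$$\#\mathrm{Dr}(k,n)\le\mathrm{sp}(k,n)\cdot2^{O(A)}\cdot n^{O(D)}.$$
This is the inequality of Theorem 2(b) for $k\ge k_0$. For $3\le k<k_0$ it follows from Theorem 2(a), and for $k=2$ from the number of trees.

The second assertion of Theorem 2(b) now follows from $\mathrm{sp}(k,n)\ge2^{N/n}$ and the next estimate, which uses the method of [BPP].

**Lemma 7.** If $k\ge\max(k_0,\log^2n)$, then $\log_2\mathrm{sp}(k,n)\le\big(1+O(\log n/\sqrt k)\big)A$.

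*Proof.* We use the Kleitman–Winston lemma [Sa, Lemma 1]. Suppose that $\gamma\in[0,1]$, that $\rho\ge e^{-\gamma q}N$, and that $e(U)\ge\gamma\binom{|U|}2$ whenever $|U|\ge\rho$. The lemma then gives at most $2^\rho\sum_{j\le q}\binom Nj$ stable sets.

Put $\varepsilon=\log n/\sqrt k\le1$. By (1), the hypotheses hold with
$$\rho=(1+\varepsilon)A,\qquad\gamma=\frac{\varepsilon k}{2A},\qquad q=\lceil\gamma^{-1}\log n\rceil=\lceil 2A/\sqrt k\,\rceil.$$
Finally, $\log\sum_{j\le q}\binom Nj=O(q\log n)=O(\varepsilon A)$. ∎

## 6. Counting in fixed rank

Fix $k\ge3$. It is known that $\log\mathrm{sp}(k,n)\sim n^{k-1}\log n/k!$ [PP2]. So Theorem 2(a) follows from the bound
$$\log\#\mathrm{Dr}(k,n)\le\frac{n^{k-1}\log n}{k!}+O\big(n^{k-1}\sqrt{\log n}\big),\tag{9}$$
which we now prove. Put
$$\varepsilon=(\log n)^{-1/2},\qquad q=\lceil\varepsilon n\rceil,\qquad D=\varepsilon n^{k-1},\qquad K=n^{k-1}/\varepsilon.$$
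Both $D\log n$ and $K$ equal $n^{k-1}\sqrt{\log n}$. Again we encode the type of a representative $\nu$.

### The graphs $G_S$

Let $Z\subseteq[n]$ be a $q$-set, and let $S$ be a $(k-2)$-set disjoint from $Z$. Define a graph $G_S$ on $[n]\setminus(S\cup Z)$ by joining $b$ and $c$ if $Sbc$ is tight in no octahedron $(S;bczz')$ with $z,z'\in Z$.

Equivalently, $b$ and $c$ lie in the same component after the subtree spanned by $Z$ is deleted from $T_S$. So $G_S$ is a disjoint union of cliques, which we call its *blocks*. By Lemma 3 and averaging, we can choose $Z$ so that
$$\sum_Se(G_S)\le n^k/q\le K.$$

### Coarse data

Record $Z$. The set $Q$ of vertices meeting $Z$ is a union of at most $qn^{k-3}=O(D/m)$ links. By Lemma 4, the restriction $\nu|_Q$ lies in a $D$-thin set.

For $S$ disjoint from $Z$, define a function $\nu_S$ on the link of $S$. On $Q$ put $\nu_S=\nu$. Outside $Q$ put
$$\nu_S(Sbc)=\max_{z,z'\in Z,\ z\ne z'}\beta_{(S;bczz')}(Sbc;\nu).$$
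Then $\nu_S$ depends only on $\nu|_Q$. Moreover $\nu_S(Sbc)\le\nu(Sbc)$, with strict inequality exactly when $bc$ is an edge of $G_S$.

Record a covering subspace that contains $\nu|_Q$, and signs that fix the linear pieces of all the values $\nu_S(B)$. Then record:

- the types of the octahedra contained in $Q$;
- the comparisons among the sums of $\nu_S$ on each octahedron $(S;abcd)$;
- the signs of all differences $\nu_S(B)-\nu_{S'}(B)$.

By Lemma 4, there are $n^{O(D)}$ possibilities so far.

Call $B\notin Q$ *balanced* if $\nu_S(B)$ is the same for all $S\subset B$. If $B$ is unbalanced, then $B\setminus S$ is an edge of some $G_S$. So there are at most $K$ unbalanced vertices, and they are known. For each of them and each $S\subset B$, record whether $B\setminus S$ is an edge of $G_S$. This takes $O(K)$ bits.

### Counting the graphs

For balanced $B$, whether $B\setminus S$ is an edge of $G_S$ does not depend on $S$. Let $\xi_B\in\{0,1\}$ indicate this, and put $\xi_B=0$ for unbalanced $B$. Given the coarse data, the graph $G_S$ and the variables $\xi_B$ with $B\supset S$ determine each other.

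Fix the coarse data. Let $\xi=(\xi_B)_{B\notin Q}$ be uniformly distributed on the vectors that occur with these data. Shearer's entropy inequality [CGFS] gives
$$H(\xi)\le\binom k3^{-1}\sum_RH(\xi_B:B\supset R),\tag{10}$$
where $R$ ranges over the $(k-3)$-sets disjoint from $Z$.

Fix $R$, and reveal the graphs $G_{Ra}$ one at a time, in some order of the elements $a\notin R\cup Z$. If $b$ precedes $a$, then $G_{Rb}$ determines $\xi_{Rabc}$ for every $c$. It therefore determines the block of $b$ in $G_{Ra}$.

So the only blocks of $G_{Ra}$ left to describe are those whose elements all follow $a$. Let $J_a$ be the set of elements of these blocks, omitting the smallest element of each block. The blocks are specified by $J_a$ together with, for each member of $J_a$, the smallest element of its block. Hence
$$H(G_{Ra}\mid\text{earlier graphs})\le n\log2+\mathbb E|J_a|\,\log n.$$

Now average over a uniformly random order. A block of size $p$ follows $a$ with probability $1/(p+1)$. For every integer $p\ge1$ we have
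$$\frac{p-1}{p+1}\le\frac p6,$$
since this is equivalent to $(p-2)(p-3)\ge0$. So the average of $|J_a|$ is at most $n/6$.

By the chain rule, each entropy in the sum in (10) is at most $\frac16n^2\log n+n^2$. Therefore
$$H(\xi)\le\frac{\binom n{k-3}}{\binom k3}\Big(\frac{n^2\log n}6+n^2\Big)\le\frac{n^{k-1}\log n}{k!}+O(n^{k-1}).$$
This bounds the logarithm of the number of possible families $(G_S)$.

### Recovering the trees

Fix $z_0\in Z$. For each block of size $p\ge2$ in each $G_S$, record the tree that $T_S$ induces on the block together with $z_0$. There are $e^{O(p^2)}$ choices for one block, and hence $e^{O(K)}$ choices in all.

If $S$ meets $Z$, then $T_S$ is already known. Otherwise it suffices to know the types of the octahedra $(S;abcz_0)$.

- If $a,b,c$ span no edge of $G_S$, then $\nu=\nu_S$ on the octahedron, so its type is part of the coarse data.
- If they span only the edge $ab$, then the paths $ab$ and $cz_0$ are disjoint.
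- If they lie in one block, the type has just been recorded.

So all trees $T_S$ are determined, and with them the type of $\nu$. This proves (9). ∎

## 7. More cones than sparse paving matroids

We prove Theorem 2(c). Choose $r=\lfloor n/(14k)\rfloor$ disjoint pairs in $[n]$, called *twin pairs*. Let $\pi(B)$ be the number of twin pairs contained in $B$. Let $\tau(B)$ be the number of twin pairs meeting $B$ in exactly one element.

Choose labels $\lambda:[n]\to\mathbb Z/n$ so that two distinct elements have the same label exactly when they are twins. Let $C\subseteq V$ be one of the $n$ classes on which $\sum_{i\in B}\lambda(i)$ is constant. Adjacent vertices of $C$ differ by exchanging twins.

Put $C_j=\{B\in C:\tau(B)=j\}$. The vertices of $C_0$ have no neighbours in $C$, and $C_1$ induces a perfect matching. Define $x\in\mathbb R^V$ to be zero outside $C_0\cup C_1$, and make the following choices independently.

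- For each $B\in C_0$, choose $x(B)\in\{0,1\}$.
- For each matching edge $BB'$ in $C_1$, choose
$$(x(B),x(B'))\in\{(0,0),\ (\tfrac12,\tfrac12),\ (1,1),\ (2,1),\ (1,2)\}.$$

**Each vector $\nu=\pi+x$ lies in the Dressian.** Consider an octahedron $(S;abcd)$. Up to a constant common to the three sums, $\pi(Sab)+\pi(Scd)$ is the number of twin pairs among $ab$ and $cd$. There are three cases.

*There is no twin pair in $abcd$.* The sums of $\pi$ agree. The class $C$ meets the octahedron inside one pair of opposite vertices. So $x$ raises at most one sum.

*The only twin pair is $ab$.* The sums of $\pi$ are $1,0,0$. The class $C$ meets the octahedron in a subset of $\{Sab,Scd\}$, or in $\{Sac,Sbc\}$, or in $\{Sad,Sbd\}$. In the first situation, only the largest sum is raised. In the other two, the sums of $\nu$ are $1,x(B),x(B')$, where $(x(B),x(B'))$ is one of the five listed pairs. Each of these attains the minimum twice.

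*Both $ab$ and $cd$ are twin pairs.* The sums of $\pi$ are $2,0,0$. The four vertices in the last two sums have $\tau\ge2$, so $x$ vanishes on them.

**Different choices give different types.** Let $B\in C$. For large $k$, we can choose $a,b\in B$ and $c,d\notin B$ with distinct labels such that $\lambda(a)+\lambda(b)\ne\lambda(c)+\lambda(d)$. The octahedron $(B\setminus\{a,b\};abcd)$ meets $C$ only in $B$. Its type therefore shows whether $x(B)>0$.

Every octahedron through a matching edge $BB'$ falls under the second case above. Its sums $1,x(B),x(B')$ have four different types for the four nonzero choices.

**The count.** We have constructed $2^{|C_0|}5^{|C_1|/2}$ types. Let $p_j$ be the probability that $\tau(B)=j$ for a uniformly random vertex $B$. Averaging over the $n$ classes gives
$$\log_2\#\mathrm{Dr}(k,n)\ge\Big(p_0+\frac{\log_25}2\,p_1\Big)\frac Nn.$$

With $(\cdot)_j$ denoting falling factorials, the $j$-th factorial moment of $\tau$ is
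$$(r)_j\,2^j\,\frac{(k)_j\,(m)_j}{(n)_{2j}}.$$
Since $k\to\infty$ and $k/n\to0$, this tends to $7^{-j}$. So $\tau$ converges in distribution to a Poisson variable of mean $1/7$, and
$$p_0+\frac{\log_25}2\,p_1\longrightarrow e^{-1/7}\Big(1+\frac{\log_25}{14}\Big)=1.0106\ldots$$

On the other hand, $A\sim N/n$, so Lemma 7 gives $\log_2\mathrm{sp}(k,n)\le(1+o(1))N/n$. This proves Theorem 2(c). ∎
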